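\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\pmin}{p_{\min}}

\title{Competitively Optimal Randomized Prefix Codes:\\
An Exact Solution for Almost All Sources\\ and NP-Hardness in General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players each choose a binary prefix code for a known source, a symbol is
drawn, and the shorter codeword wins. Cover solved this game for dyadic sources.
Congero and Zeger showed that for a large random source every deterministic code
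can be beaten. We allow the code to be chosen at random, and prove:
(i) For almost every source with $n$ symbols and $b$-bit probabilities, where
$3\log_2 n\le b=o(n)$, the game has an exact solution with a closed-form length
distribution. A symbol of probability $p$ gets at least $k$ bits with
probability $\dist(p,2^{1-k}\Z)/p$, and a mixture of prefix codes achieving this
can be computed in polynomial time;
(ii) For these sources, every optimal strategy obeys the same formula to within
$4n2^{-b}/p$;
(iii) For a flat Dirichlet source, with high probability, the construction
concedes an advantage that is exponentially small in $n$; and
(iv) For arbitrary sources, computing an optimal strategy is NP-hard. This holds
even if all probabilities are within a factor of $4$ of each other and an
advantage of $2^{-n^\gamma}$ may be conceded, for any fixed $\gamma>0$.
\end{abstract}

\section{Introduction}

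A source code can be judged by its average length, or it can be judged head to
head. In the second approach, two players each choose a prefix code for a known
source, one symbol is drawn, and the player with the shorter codeword collects
one unit from the other. The same game describes two contestants playing Twenty
Questions about one hidden object. It goes back to Cover~\cite{Cover}, appears
in the Cover-Thomas textbook~\cite[p.~131]{CT}, and is known in computer science
as the \emph{compression duel}~\cite{Duel}.

The basic question about a zero-sum game is how to play it. Cover answered this
for dyadic sources, where a Huffman code cannot be beaten. Congero and
Zeger~\cite{CZ} showed that such an answer is exceptional, since for a large
random source every code is usually beaten by some other code. The minimax
theorem guarantees an unbeatable \emph{random} choice of code, but it does not
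say what that choice is or whether it can be found. We determine such a choice
exactly for almost all sources of finite precision, and we show that finding one
for every source is NP-hard.

We first fix terminology, review earlier work, and state the results. Theorems
are proved where they are stated, and lemmas are proved in the Appendix.

\subsection{Terminology}

A \emph{source} of size $n\ge2$ is a vector $p=(p_1,\dots,p_n)$ of positive
numbers with sum $1$. Its smallest and largest entries are $\pmin$ and $\pmax$.
It is a \emph{$b$-bit source} if each $p_i$ is a multiple of $2^{-b}$. For a set
$\Lambda$ of symbols, $p(\Lambda)=\sum_{j\in\Lambda}p_j$.

By the Kraft inequality, we may identify a \emph{code} with a vector $l$ of
positive integers such that $\sum_i2^{-l_i}\le1$. The code is \emph{complete} if
equality holds. Possible lengths are also called \emph{levels}. A
\emph{randomized code} is a probability distribution on codes.

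A \emph{profile} is a nonnegative array $x=(x_{ik})$, with $1\le i\le n$ and
$k\ge1$, whose rows $x_i$ sum to $1$. We write $x_i(\ge k)=\sum_{k'\ge k}x_{ik'}$
and
\[
K(x_i)=\sum_kx_{ik}2^{-k},\qquad K(x)=\sum_iK(x_i).
\]
A profile is \emph{balanced} if $K(x)=1$. The profile of a randomized code is
$x_{ik}=P(l_i=k)$, and profiles that arise in this way are \emph{realizable}. A
single code is identified with its $0/1$ profile.

When two players randomize independently with profiles $y$ and $x$, the
\emph{competitive advantage} of the first player is the probability of winning
minus the probability of losing. It equals
\begin{equation}\label{eq:adv}
\Delta(y,x)=\sum_{i,k}y_{ik}\,G^x_i(k)-1,
\qquad\text{where}\quad
G^x_i(k)=p_i\bigl(x_i(\ge k)+x_i(\ge k+1)\bigr).
\end{equation}
Note that $\Delta(y,x)=-\Delta(x,y)$. A randomized code with profile $x$ is
\emph{$\epsilon$-optimal} if $\Delta(l,x)\le\epsilon$ for every code $l$, and
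\emph{competitively optimal} if this holds with $\epsilon=0$. Every code can be
shortened to one of finitely many complete codes, so the minimax theorem
provides a competitively optimal randomized code for every source.

\subsection{Prior results}

Cover~\cite{Cover} proved that Huffman codes are competitively optimal for
dyadic sources. For other sources, he and Feder~\cite{Feder} obtained guarantees
in which the opponent is penalized by one bit. Yamamoto and Itoh~\cite{YI} gave
a source with no competitively optimal deterministic code. Congero and
Zeger~\cite{CZ} proved that such a code exists with probability tending to zero
when the source is drawn from a flat Dirichlet distribution (the uniform
distribution on the simplex). They also proved that the advantage of any code
over a Huffman code is below $1/3$, and that this bound is sharp.

Immorlica, Kalai, Lucier, Moitra, Postlewaite, and Tennenholtz~\cite{Duel}
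compute an $\epsilon$-optimal randomized code in time polynomial in $n$ and
$1/\epsilon$. They solve several other duels exactly, but not this one, and they
point out that they have no efficient test for realizability. Exact
polynomial-time algorithms for further games are given in~\cite{Battle}, and the
welfare of optimal play is studied in~\cite{PoC}. Fujiwara and Jacobs~\cite{FJ}
proved that it is NP-hard to minimize an \emph{arbitrary} length-dependent cost
over prefix codes. This does not settle the complexity of the game, whose only
input is the source.

The game is a Colonel Blotto game~\cite{GW} in which each allocation $2^{-l_i}$
must be a power of two. A standard approach to Blotto games is to first require
the budget to hold only on average, and then to couple the resulting marginals
so that it holds surely \cite{Hart,PRL,BG}. We follow this plan. For real
allocations the marginals are uniform, as in the portfolio game of Bell and
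Cover~\cite{BC}, and they can be coupled using results on joint
mixability~\cite{WW}. Those results do not apply to powers of two, where the
coupling must meet a parity condition at every level of the code tree.

\subsection{The Takagi profile}

For $0<t\le\frac12$ and $k\ge1$, let $D_k(t)=\dist(t,2^{1-k}\Z)$. This is the
distance from $t$ to the nearest even multiple of $2^{-k}$. The nearest odd
multiple is at distance $2^{-k}-D_k(t)$, so
\begin{equation}\label{eq:tent}
D_1(t)=t,\qquad D_{k+1}(t)=\min\{D_k(t),\,2^{-k}-D_k(t)\}.
\end{equation}

\begin{definition}
The \emph{Takagi profile} $\mu$ of a source with $\pmax\le\frac12$ is given by
\[
\mu_i(\ge k)=D_k(p_i)/p_i .
\]
Level $k$ is \emph{tight} for symbol $i$ if $D_k(p_i)\ge2^{-k-1}$. A code is
\emph{tight} if it is complete and each $l_i$ is tight for $i$.
\end{definition}

The name comes from the fact that $\sum_kD_k$ is Takagi's nowhere differentiable
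function~\cite{Lagarias}. The next lemma is elementary. It solves the version of
the game in which the Kraft inequality is required only on average.

\begin{lemma}\label{lem:basic}
For any source with $\pmax\le\frac12$:
\begin{itemize}
\item[(a)] $\mu_{ik}=\max\{2D_k(p_i)-2^{-k},0\}/p_i\le2^{-k}/p_i$ and
$K(\mu_i)=p_i$. In particular, $\mu$ is balanced.
\item[(b)] If $\mu_{ik}>0$, then $k$ is tight for $i$. If $k$ is tight for $i$,
then $2^{-k}\le2p_i$, and also $k\le b$ whenever $p_i\in2^{-b}\Z$.
\item[(c)] Every code $l$ satisfies $\Delta(\mu,l)\ge0$, with equality if and
only if $l$ is tight. For a $b$-bit source, every code that is not tight
satisfies $\Delta(\mu,l)\ge2^{-b}$.
\end{itemize}
\end{lemma}

Thus any randomized code with profile $\mu$ is competitively optimal. For a
dyadic source, $\mu$ is the single code $l_i=\log_2(1/p_i)$, and we recover
Cover's theorem. The real difficulty is to decide when $\mu$ is realizable.

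\begin{example}
Let $p=\frac1{16}(4,3,3,3,2,1)$. The Takagi profile is realized by choosing
uniformly among the codes $(2,4,2,2,3,4)$, $(2,2,4,2,3,4)$, and
$(2,2,2,4,3,4)$. Up to symmetry, the Huffman codes are $(2,2,2,3,4,4)$ and
$(2,3,3,2,3,3)$. Each of them loses by $1/8$ to one of the three codes above,
whereas the mixture loses to no code.
\end{example}

\subsection{Summary of contributions}

We prove the following results.
(1) If $3\log_2n\le b=o(n)$, then for all but a vanishing fraction of $b$-bit
sources the Takagi profile is exactly realizable, by a randomized code that can
be computed in polynomial time (Theorem~\ref{thm:almost}).
(2) For these sources, all competitively optimal randomized codes have nearly
this profile (Theorem~\ref{thm:unique}).
(3) For flat Dirichlet sources, with high probability, the construction is
$\epsilon$-optimal with $\epsilon$ exponentially small in $n$
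(Corollary~\ref{cor:dirichlet}).
(4) For general sources, deciding whether the Takagi profile is realizable is
NP-complete, and computing the profile of any competitively optimal randomized
code is NP-hard (Theorem~\ref{thm:hard}).
So, unless $\mathrm{P}=\mathrm{NP}$, the running time polynomial in $1/\epsilon$
obtained in~\cite{Duel} cannot be made polynomial in $\log(1/\epsilon)$.

The positive and negative results both rest on one realizability criterion
(Theorem~\ref{thm:realize}).

\section{A sufficient condition for realizability}\label{sec:realize}

In this section we give a way to turn the Takagi profile into a distribution on
complete codes. A few symbols are held back, and after all other lengths have
been drawn, these symbols are used to correct the Kraft sum. The idea of such a
reserve is borrowed from the absorption method in combinatorics~\cite{RRS}. The
correction disturbs the profile, and a convexity argument then removes the
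disturbance exactly.

Fix a $b$-bit source with $\pmax\le\frac12$, and a level $a\ge2$.

\begin{definition}
A \emph{mover} is a symbol $j$ with $\frac54\le2^ap_j\le\frac{11}8$. A
\emph{home} of a symbol $j$ is a level $k\le a$ with $\mu_{jk}\ge\frac14$. A
\emph{ladder of depth $\kappa$} is a set $\Lambda$ of symbols, each with a chosen
home and a chosen \emph{rung} $\rho_j\in\{a+1,\dots,b\}$, having the following
property: for each $\xi\in2^{-\kappa}\Z$ there is $I\subseteq\Lambda$ such that
\begin{equation}\label{eq:ladder}
\xi+\sum_{j\in I}2^{-\rho_j}\in2^{-a}\Z .
\end{equation}
\end{definition}

The simplest ladder has one rung at each of the levels $a+1,\dots,\kappa$.

\begin{lemma}\label{lem:mover}
Every mover $j$ satisfies $\mu_{j,a-1}\ge\frac16$ and $\mu_{ja}\ge\frac16$.
Every symbol with $p_j>2^{-a}$ has a home.
\end{lemma}

Let $\V$ be the linear space of arrays $v$ that vanish wherever $\mu$ vanishes,
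have zero row sums, and satisfy $K(v)=0$. Give it the norm
$\|v\|=\max|v_{ik}|/\mu_{ik}$, where the maximum is over the support of $\mu$.

\begin{theorem}\label{thm:realize}
Let $a\le h\le b$ and $N\ge1$ be integers, and let $W\ge20/\pmin$. Suppose there
are $120N$ movers and a random pair $(\kappa,\Lambda)$, where $h\le\kappa\le b$
and $\Lambda$ is a ladder of depth $\kappa$ avoiding these movers, such that:
\begin{itemize}
\item[(i)] $P(j\in\Lambda,\ \rho_j=k)\le\mu_{jk}/100$ for all $j$ and $k$;
\item[(ii)] $P(\kappa=k,\ j\notin\Lambda)\ge W2^{-k}$ whenever $k>h$ and
$\mu_{jk}>0$;
\item[(iii)] $n/W+\pmax+p(\Lambda)\le N2^{-a}/32$ for every outcome.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] Every $z\in\mu+\V$ with $\|z-\mu\|\le\frac1{20}$ is realizable. In
particular, $\mu$ is realizable.
\item[(b)] If $P(\kappa=b,\ i\notin\Lambda)>0$, then for every level $k\le b$
with $2^{-k}\le2p_i$ there is a complete code with $l_i=k$ and $\mu_{jl_j}>0$
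for all $j\ne i$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $x\in\mu+\V$ with $\|x-\mu\|\le\frac1{10}$. In Steps 1--4 we construct a
random complete code whose profile $y\in\mu+\V$ satisfies
$\|y-x\|\le\frac1{20}$. We use throughout that $2^{-k}\le2p_j$ on the support of
$\mu$, by Lemma~\ref{lem:basic}(b).

\textbf{Step 1: Making the long codewords occur together.}
Split the movers into $120$ blocks of size $N$. Choose a block $B$ uniformly and
independently of $(\kappa,\Lambda)$, and let $J=\Lambda\cup B$. For $k>h$ define
\[
\theta_j(k)=\frac{x_{jk}}{P(\kappa=k,\ j\notin J)},
\]
with $\theta_j(k)=0$ if $x_{jk}=0$. Also set $\theta_j(h)=0$. By
Lemma~\ref{lem:basic}(a) and (ii),
\[
\theta_j(k)\le\frac{1.1\cdot2^{-k}/p_j}{(119/120)\,W2^{-k}}
\le\frac2{Wp_j}\le\frac1{10}.
\]
The same bounds hold for
$x_j(\ge h+1)=\sum_kP(\kappa=k,\ j\notin J)\,\theta_j(k)$.

Let $\bar x_j$ be the row $x_j$ conditioned on the levels at most $h$. For
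$j\notin J$, let $x'_j$ be the row that chooses level $\kappa$ with probability
$\theta_j(\kappa)$ and otherwise follows $\bar x_j$. Each of $x_j$ and $x'_j$
arises from $\bar x_j$ by moving mass at most $2/(Wp_j)$ to deeper levels. Hence
both $K(x_j)$ and $K(x'_j)$ lie in $[K(\bar x_j)-4/W,\,K(\bar x_j)]$, so
\begin{equation}\label{eq:step1}
|K(x'_j)-K(x_j)|\le4/W .
\end{equation}

\textbf{Step 2: Drawing the lengths outside $J$.}
Consider the polytope of all families of probability rows, indexed by
$j\notin J$, that vanish wherever $x'$ does and have the same total Kraft sum as
$x'$. It is defined by nonnegativity, one equation per row, and one further
equation. Therefore, at each vertex at most one row is not a point mass. Write
$x'$ as a convex combination of vertices, draw a vertex, and draw the lengths
from its rows. Given $(\kappa,\Lambda,B)$, each $l_j$ then has distribution
$x'_j$. In particular $l_j\le\kappa$, and for every outcome
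\begin{equation}\label{eq:step2}
\Bigl|\sum_{j\notin J}2^{-l_j}-\sum_{j\notin J}K(x'_j)\Bigr|\le2\pmax .
\end{equation}

\textbf{Step 3: Correcting the Kraft sum.}
Choose $I$ as in \eqref{eq:ladder} for $\xi=\sum_{j\notin J}2^{-l_j}$. Put the
symbols of $I$ at their rungs and the other symbols of $\Lambda$ at their homes.
By (i), the rungs lie in the support of $\mu$. Now
$R=1-\sum_{j\notin B}2^{-l_j}$ is a multiple of $2^{-a}$. Since $K(x)=1$, it
follows from \eqref{eq:step1}, \eqref{eq:step2}, and (iii) that
\begin{equation}\label{eq:step3}
\Bigl|R-\sum_{j\in B}K(x_j)\Bigr|
\le\frac{4n}W+2\pmax+2p(\Lambda)\le\frac{N2^{-a}}8-2\pmax .
\end{equation}
Each mover has $0.9p_j\le K(x_j)\le1.1p_j$, so $2^aK(x_j)\in[\frac98,\frac{13}8]$.
Thus $2^aR$ is an integer between $N$ and $2N$. Put $2^aR-N$ symbols of $B$ at
level $a-1$ and the rest at level $a$. The resulting code is complete and is
supported where $\mu$ is.

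\textbf{Step 4: Estimating the profile.}
Summing (i) over $k$ gives $P(j\in\Lambda)\le\frac1{100}$. Since no ladder meets
a block, $P(j\in J)\le\frac1{100}$ for every $j$. By the definition of
$\theta_j$,
\[
P(l_j=k,\ j\notin J)=
\begin{cases}
x_{jk}&\text{if }k>h,\\
x_{jk}-P(j\in J)\,\bar x_{jk}&\text{if }k\le h.
\end{cases}
\]
As $\bar x_{jk}\le\frac{11}9\mu_{jk}$, this lies between $x_{jk}-\mu_{jk}/20$ and
$x_{jk}$. Also $P(l_j=k,\ j\in J)\le\mu_{jk}/20$. For a rung this follows from
(i), for a home from $\frac1{100}\le\frac1{20}\cdot\frac14$, and for a mover
from $\frac1{120}=\frac1{20}\cdot\frac16$. Adding the two contributions gives
$\|y-x\|\le\frac1{20}$.

\textbf{Step 5: Removing the error.}
Let $f$ be any linear functional on arrays, and let $v$ maximize $f$ on the unit
ball of $\V$. Apply the construction to $x=\mu+v/10$. Then
\[
f(y)\ge f(x)-\frac{f(v)}{20}=f(\mu)+\frac{f(v)}{20}\ge f(z)
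\]
for every $z$ as in (a). So some complete code $l$ produced by the construction
has $f(l)\ge f(z)$. Thus no hyperplane strictly separates $z$ from the finite set
of complete codes, and $z$ lies in their convex hull. This proves (a).

For (b), take $x=\mu$ and an outcome with $\kappa=b$ and $i\notin J$. After
Step~2, reset $l_i$ to $k$. This changes $\xi$ by at most $2\pmax$, and
\eqref{eq:step3} has that much room, so Step~3 still succeeds.
\end{proof}

The next lemma makes the theorem algorithmic, using a technique of Carr and
Vempala~\cite{CV}.

\begin{lemma}\label{lem:algorithm}
In Theorem~\ref{thm:realize}, suppose that the distribution of
$(\kappa,\Lambda)$ is given as a list with rational probabilities, and that the
sets $I$ in \eqref{eq:ladder} can be found in polynomial time. Then a list of
codes and probabilities realizing $\mu$ can be computed in time polynomial in
$n$, $b$, and the size of the given list.
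\end{lemma}

\section{Exact solution for almost all sources}

In this section the source is chosen uniformly from the finitely many $b$-bit
sources of size $n$. This is the finite-precision form of the flat Dirichlet
distribution, as the next lemma shows.

\begin{lemma}\label{lem:round}
Let $b\ge3\log_2n$, and let $q$ be a flat Dirichlet source of size $n$. Round the
partial sums of $q$ down to multiples of $2^{-b}$, and let $p$ be the vector of
their successive differences. Then $|p_i-q_i|\le2^{-b}$ for all $i$. With
probability at least $1-1/n$ all $p_i$ are positive, and given this event, $p$ is
a uniformly random $b$-bit source.
\end{lemma}

\begin{lemma}\label{lem:typical}
Fix $\delta\in(0,1)$ and an integer $r\ge1$. Let $3\log_2n\le b\le n$ and
$a=\lceil\log_2n\rceil+r+1$. For $a-r-1\le s\le a-2$ and $a<k\le b$, let
\[
Q_{sk}=\bigl\{j:\ 2^{-s-1}<p_j<2^{-s},\ \ D_k(p_j)\ge\tfrac34\cdot2^{-k}\bigr\}.
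\]
If $n$ is large enough in terms of $\delta$ and $r$, then a uniformly random
$b$-bit source has all of the following properties with probability at least
$1-\delta$:
\begin{itemize}
\item[(a)] $\pmin\ge\delta/(4n^2)$ and $\pmax\le n^{-1/2}$;
\item[(b)] $|Q_{sk}|\ge n^22^{-s-8}$ for all such $s$ and $k$;
\item[(c)] there are at least $n2^{-r-10}$ movers.
\end{itemize}
\end{lemma}

The following theorem is our first main result. It extends Cover's theorem, with
no penalty and no error term, from dyadic sources to almost all sources of
finite precision.

\begin{theorem}\label{thm:almost}
For every $\delta\in(0,1)$ there exist $c\in(0,1)$ and $n_0$ such that the
following holds whenever $n\ge n_0$ and $3\log_2n\le b\le cn$. For all but a
fraction $\delta$ of the $b$-bit sources of size $n$, there is a randomized code
with
\[
P(l_i\ge k)=\frac{\dist(p_i,2^{1-k}\Z)}{p_i}\qquad\text{for all }i\text{ and }k.
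\]
It is competitively optimal, and it can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $r=\lceil2^{25}/\delta\rceil$, and suppose the source has the properties in
Lemma~\ref{lem:typical}. Note that $2^a<2^{r+2}n$. We verify the hypotheses of
Theorem~\ref{thm:realize}.

Let $W=80n^2/\delta$, so that $W\ge20/\pmin$, and choose $h$ with
$2W\le2^h<4W$. For large $n$ we have $a\le h<b$. Let $P(\kappa=k)=2^{h-k}$ for
$h<k\le b$, and put the remaining probability on $\kappa=h$. Then for every $k$,
\begin{equation}\label{eq:tail}
P(\kappa\ge k)\le2^{h-k+1}.
\end{equation}

For $a<k\le b$, set $w_{jk}=1/(r|Q_{sk}|)$ if $j\in Q_{sk}$ for one of the $r$
values of $s$, and set $w_{jk}=0$ otherwise. Then $\sum_jw_{jk}=1$. For
$j\in Q_{sk}$, Lemmas~\ref{lem:typical}(b) and~\ref{lem:basic}(a) give
\begin{equation}\label{eq:w}
w_{jk}\le\frac{2^{s+8}}{rn^2},\qquad \mu_{jk}\ge2^{s-k-1}.
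\end{equation}
Hence $\sum_kw_{jk}\le b2^{a+8}/n^2\le2^{r+10}c\le\frac12$ if $c$ is small. The
bipartite matching polytope has integral vertices, so there is a random
assignment of distinct symbols to the levels $a+1,\dots,b$ in which $j$ is
assigned to $k$ with probability $w_{jk}$. Take it independent of $\kappa$. Let
$\Lambda$ consist of the symbols assigned to the levels $a+1,\dots,\kappa$, with
those levels as their rungs. These symbols have $p_j>2^{1-a}$, so they have homes
and are not movers. Thus $\Lambda$ is a ladder of depth $\kappa$.

Condition (i) holds because, by \eqref{eq:tail} and \eqref{eq:w},
\[
P(\kappa\ge k)\,w_{jk}\le\frac{8W2^{-k}\,2^{s+8}}{rn^2}
\le\frac{2^{12}\cdot80}{r\delta}\,\mu_{jk}\le\frac{\mu_{jk}}{100}.
\]
Condition (ii) holds because, for all $j$ and all $h<k\le b$,
\begin{equation}\label{eq:off}
P(\kappa=k,\ j\notin\Lambda)\ge\tfrac12\cdot2^{h-k}\ge W2^{-k}.
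\end{equation}
For (iii), take $N=\lfloor n2^{-r-10}/120\rfloor$. For large $n$, the quantity
$N2^{-a}$ is at least a positive constant depending only on $r$. Each ladder
symbol has probability below $1/n$, so
$n/W+\pmax+p(\Lambda)\le n^{-1}+n^{-1/2}+c$. Thus (iii) holds for small $c$ and
large $n$.

By Theorem~\ref{thm:realize}, $\mu$ is realizable, and by
Lemma~\ref{lem:basic}(c) any realization is competitively optimal. The matrix
$w$ can be decomposed into matchings in polynomial time, and the sets $I$ are
read off from binary expansions. So Lemma~\ref{lem:algorithm} applies.
\end{proof}

The range of $b$ is best possible up to the value of $c$. Indeed, a realization
of the balanced profile $\mu$ uses only complete codes, and their lengths are at
most $n-1$. But $\mu_{ib}>0$ whenever $2^bp_i$ is odd, and the fraction of
$b$-bit sources with no such $i$ is
$\binom{2^{b-1}-1}{n-1}/\binom{2^b-1}{n-1}\le2^{1-n}$. So for $b\ge n$ the
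conclusion almost always fails.

The next theorem shows that the formula describes every way of playing
optimally, up to an error at the precision of the source.

\begin{theorem}\label{thm:unique}
For all but a fraction $\delta$ of the sources in Theorem~\ref{thm:almost}, every
competitively optimal randomized code satisfies
\[
\bigl|\,p_iP(l_i\ge k)-\dist(p_i,2^{1-k}\Z)\,\bigr|\le4n2^{-b}
\qquad\text{for all }i\text{ and }k.
\]
\end{theorem}

\begin{proof}
Take a source as in the preceding proof. Let $x$ be the profile of a
competitively optimal randomized code, and write $T_i(k)=p_ix_i(\ge k)$ and
$G_i(k)=T_i(k)+T_i(k+1)$. Since $\mu$ is realizable, $\Delta(\mu,x)\le0$. By
Lemma~\ref{lem:basic}(c), $\Delta(\mu,x)=0$ and only tight codes are used. So $x$
is balanced, and $x_i$ is supported on the set $\Gamma_i$ of levels $k\le b$ with
$2^{-k}\le2p_i$.

By Theorem~\ref{thm:realize}(a), the affine function $z\mapsto\Delta(z,x)$ is
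nonpositive near $\mu$ in $\mu+\V$. It vanishes at $\mu$, and therefore on all of
$\mu+\V$. By \eqref{eq:adv} and the definition of $\V$, there are numbers
$\beta_1,\dots,\beta_n,\lambda$ such that
\[
G_i(k)=\beta_i+\lambda2^{-k}\ \text{ whenever }\mu_{ik}>0,
\qquad \sum_i\beta_i+\lambda=1 .
\]
By \eqref{eq:off}, Theorem~\ref{thm:realize}(b) applies to every symbol. Playing
the codes that it provides against $x$ shows that
\begin{equation}\label{eq:dual}
G_i(k)\le\beta_i+\lambda2^{-k}\qquad\text{for all }k\in\Gamma_i .
\end{equation}
Since $\Delta(x,x)=0$ and $x$ is balanced, \eqref{eq:dual} is an equality
whenever $x_{ik}>0$. If instead $x_{ik}=0$, then $T_i(k+1)=T_i(k)$. In both
cases,
\begin{equation}\label{eq:tent2}
T_i(k+1)=\min\{T_i(k),\ \beta_i+\lambda2^{-k}-T_i(k)\}\qquad(k\in\Gamma_i).
\end{equation}

Let $p_i$ be an odd multiple of $2^{-m}$. Then $\mu_{im}>0$ and no deeper level
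is tight, so $T_i(m)=G_i(m)=\beta_i+\lambda2^{-m}$. Also $m-1\in\Gamma_i$, so
$2T_i(m)\le G_i(m-1)\le\beta_i+2\lambda2^{-m}$. Therefore $\beta_i\le0$. On the
other hand, \eqref{eq:dual} with $k=b$ gives $\beta_i\ge-\lambda2^{-b}$. It
follows that $1\le\lambda\le1+n\lambda2^{-b}$. Hence $\lambda\le2$,
$|\beta_i|\le2^{1-b}$, and $\lambda-1\le2n2^{-b}$.

Both $T_i(k)$ and $D_k(p_i)$ equal $p_i$ up to and including the first level of
$\Gamma_i$, and both vanish for $k>b$. Comparing \eqref{eq:tent2} with
\eqref{eq:tent}, each level $k\in\Gamma_i$ increases their absolute difference by
at most $|\beta_i|+(\lambda-1)2^{-k}$. The total is at most
$2b2^{-b}+2n2^{-b}\le4n2^{-b}$.
\end{proof}

The following corollary concerns the flat Dirichlet model, in which
competitively optimal deterministic codes almost never exist~\cite{CZ}.

\begin{corollary}\label{cor:dirichlet}
For every $\delta\in(0,1)$ there is $c>0$ such that, for large $n$ and with
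probability at least $1-2\delta$, a flat Dirichlet source $q$ has the following
property. The Takagi profile of its rounding to $b=\lfloor cn\rfloor$ bits is
realized by a randomized code that is computable in polynomial time and is
$n2^{-b}$-optimal for $q$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:round} and Theorem~\ref{thm:almost}. Replacing $p$ by $q$
changes each competitive advantage by at most $\sum_i|p_i-q_i|\le n2^{-b}$.
\end{proof}

\section{NP-hardness for general sources}

In this section we show that the exceptional sources in Theorem~\ref{thm:almost}
can encode NP-complete problems. The binary digits of a probability can prescribe
its tight levels. We use this to build a source for which a very deep tight code
exists precisely when a given graph has a large independent set. We then show
that, when such codes exist, every optimal strategy must use them.

For a finite set $A=\{k_0<\dots<k_d\}$ of positive integers, let
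$t(A)=\sum_j(-1)^j2^{-k_j}$, and let $t(\varnothing)=0$.

\begin{lemma}\label{lem:prescribe}
We have $2^{-k_0-1}\le t(A)\le2^{-k_0}$ and $D_k(t(A))=t(A\cap[k,\infty))$. The
tight levels of a symbol with probability $t(A)$ are the levels in
$A\cup\{k_d-1\}$.
\end{lemma}

It is NP-complete to decide whether a graph of maximum degree at most $3$ has an
independent set of a given size~\cite{GJS}. Take an instance with $m$ vertices
and target size $\alpha_0\le m$. By adding isolated vertices and raising
$\alpha_0$ accordingly, we may assume that $m$ exceeds any given constant. Let
$H$ consist of $m$ disjoint copies of the graph, with vertices $1,\dots,\nu$,
where $\nu=m^2$. Let $\alpha=m\alpha_0$. In a \emph{yes-instance}, $H$ has an
independent set of size $\alpha$. In a \emph{no-instance}, every independent set
of $H$ has size at most $\alpha-m$.

Let $S=10^9$, and let $a=O(\log\nu)$ be an integer with $2^a\ge10^6\nu$. Define
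\[
k_v=a+2+3v\quad(1\le v\le\nu),\qquad b_0=a+3\nu+5,\qquad b=a+22\nu+\alpha-S-1 .
\]
The source has the following symbols.
\begin{itemize}
\item \emph{Graph symbols.} For each edge $uv$ there is one symbol with
probability $t(\{a,k_u,k_v,b_0\})$. For each vertex $v$ there are $7-\deg v$
\emph{private} symbols with probability $t(\{a,k_v,b_0\})$.
\item \emph{Tokens.} There are $20\nu$ symbols with probability
$t(\{a,a+1,\dots,b-2,b\})$.
\item \emph{Movers.} There are $2^{a-1}$ symbols with probability
$\frac54\cdot2^{-a}=t(\{a-1,a,a+2\})$. Each has masses $\frac25,\frac25,\frac15$
under $\mu$ at the levels $a-1,a,a+2$.
\item \emph{Fillers.} The symbols above have total probability less than
$\frac34$. Add symbols with probability $2^{-a}$ until the remaining probability
lies in $[2^{-a},2^{1-a})$, and give that remainder to one \emph{spare} symbol.
\end{itemize}
This is a $b$-bit source with all probabilities in $[2^{-a-1},2^{1-a}]$, so
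$2^{a-1}\le n\le2^{a+1}$. It can be constructed in polynomial time. Exactly seven
graph symbols have $k_v$ as a tight level, and at least four of them are private.
The common last level $b_0$ keeps the extra tight level in
Lemma~\ref{lem:prescribe} away from the levels $k_v$.

\begin{lemma}\label{lem:no}
In a no-instance, no tight code has a length of $b-2$ or more.
\end{lemma}

\begin{lemma}\label{lem:yes}
If $j$ is a graph symbol or a token, with $p_j=t(A)$, then
$\mu_{jk}\ge2^{a-k}/4$ for all $k\in A$. In a yes-instance, the hypotheses of
Theorem~\ref{thm:realize} hold.
\end{lemma}

The following theorem is our second main result.

\begin{theorem}\label{thm:hard}
Fix $\gamma>0$, and consider $b$-bit sources of size $n$.
\begin{itemize}
\item[(a)] It is NP-complete to decide whether the Takagi profile is realizable.
\item[(b)] It is NP-hard to compute the profile of a $2^{-n^\gamma}$-optimal
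randomized code. In particular, it is NP-hard to compute a competitively optimal
randomized code.
\end{itemize}
Both statements hold even for sources with $\pmax\le4\pmin$ and
$3\log_2n\le b\le n^\gamma$.
\end{theorem}

\begin{proof}
We have $b=a+\Theta(\nu)$ and $n=\Theta(2^a)$. Taking $2^a$ to be about a
sufficiently large fixed power of $\nu$ gives $3\log_2n\le b\le n^\gamma/3$. Fix
a token $u$ and a mover $w$.

(a) In a yes-instance, $\mu$ is realizable by Lemma~\ref{lem:yes} and
Theorem~\ref{thm:realize}. Conversely, since $\Delta(\mu,\mu)=0$, a realization
of $\mu$ uses only tight codes. As $\mu_{ub}>0$, Lemma~\ref{lem:no} rules this
out in a no-instance. For membership in NP, Carath\'eodory's theorem gives a
certificate consisting of at most $nb+1$ codes, which can be checked by linear
programming.

(b) Let $x$ be the profile of a $2^{-n^\gamma}$-optimal randomized code. This
code is then $2^{-3b}$-optimal. We claim that the instance is a yes-instance if
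and only if
\begin{equation}\label{eq:test}
x_u(\ge b-2)>2^b\,\Delta(\mu,x).
\end{equation}
This inequality can be checked in polynomial time from the entries $x_{ik}$ with
$k\le b$, so the claim proves (b).

By Lemma~\ref{lem:basic}(c), the probability that the randomized code is not
tight is at most $2^b\Delta(\mu,x)$. In a no-instance, Lemma~\ref{lem:no} then
shows that \eqref{eq:test} fails.

Now consider a yes-instance. Since $\mu$ is realizable,
$0\le\Delta(\mu,x)\le2^{-3b}$. So the code is tight except with probability at
most $2^{-2b}$. Form a profile $z$ from $\mu$ by two changes:
\begin{itemize}
\item move mass $7\cdot2^{-b}$ in row $u$ from level $b-2$ to level $b$;
\item move mass $12\cdot2^{a-2b}$ in row $w$ from level $a+2$ to level $a-1$.
\end{itemize}
The first change lowers $K$ by $21\cdot2^{-2b}$, and the second raises it by the
same amount. By Lemma~\ref{lem:yes}, we have $z\in\mu+\V$ and
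$\|z-\mu\|\le\frac1{20}$, and so $z$ is realizable.

The tight levels of $w$ are $a-1,\dots,a+2$. Hence
\[
G^x_w(a-1)-G^x_w(a+2)\ge p_w\bigl(x_w(\ge a-1)-x_w(\ge a+3)\bigr)
\ge\tfrac54\cdot2^{-a}(1-2^{-2b}).
\]
Also $G^x_u(b-2)-G^x_u(b)\le2p_ux_u(\ge b-2)\le x_u(\ge b-2)$. By \eqref{eq:adv}
and $\Delta(\mu,x)\ge0$,
\[
2^{-3b}\ge\Delta(z,x)\ge15\cdot2^{-2b}(1-2^{-2b})-7\cdot2^{-b}\,x_u(\ge b-2).
\]
Therefore $x_u(\ge b-2)\ge2^{-b}>2^{-2b}\ge2^b\Delta(\mu,x)$, which is
\eqref{eq:test}.
\end{proof}

\section{Discussion}

For average length, Huffman's algorithm finds an optimal code for every source.
The competitive problem behaves differently. Its optimal length distribution has
a closed form for almost all sources of moderate precision, yet within the same
range of $n$ and $b$ there are nearly uniform sources on which it is NP-hard to
compute.

Theorem~\ref{thm:hard} concerns computing the probabilities of an optimal
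strategy. The codes that carry the hardness are played with exponentially small
probability. So the theorem does not exclude an efficient algorithm that merely
\emph{samples} a code from an optimal strategy, which is the notion of solving a
duel used in~\cite{Duel}. Whether such an algorithm exists for every source
remains open.

Theorem~\ref{thm:almost} is asymptotic, and we made no attempt to optimize its
constants. We do not know whether realizability has a sharp threshold in $b/n$.
It would also be interesting to verify the conditions of
Theorem~\ref{thm:realize} for structured sources, such as long blocks from a
memoryless source, and to treat $D$-ary codes.

\appendix
\section{Proofs of lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Write $D_k=D_k(p_i)$. By \eqref{eq:tent}, $D_k$ is nonincreasing from $D_1=p_i$,
and $D_k\le2^{-k}$. So $\mu$ is a profile, and
$p_i\mu_{ik}=D_k-D_{k+1}=\max\{2D_k-2^{-k},0\}\le2^{-k}$. Also by
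\eqref{eq:tent}, $D_k+D_{k+1}\le2^{-k}$, with equality if and only if $k$ is
tight. In particular, equality holds when $\mu_{ik}>0$. Hence
\[
p_iK(\mu_i)=\sum_k(D_k-D_{k+1})(D_k+D_{k+1})=p_i^2 .
\]
This proves (a) and the first claim of (b). The rest of (b) holds because
$D_k\le p_i$, and because $D_k=0$ for $k>b$ when $p_i\in2^{-b}\Z$. By
\eqref{eq:adv},
\[
\Delta(\mu,l)=1-\sum_i\bigl(D_{l_i}(p_i)+D_{l_i+1}(p_i)\bigr)\ge1-K(l)\ge0,
\]
with equality throughout exactly for tight codes. For a $b$-bit source every
$D_k(p_i)$ is a multiple of $2^{-b}$, and hence so is $\Delta(\mu,l)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mover}]
For a mover with $p_j=y2^{-a}$, the values of $2^aD_k(p_j)$ at $k=a-1,a,a+1$ are
$y$, $2-y$, and $y-1$. So $\mu_{j,a-1}=(2y-2)/y\ge\frac25$ and
$\mu_{ja}=(3-2y)/y\ge\frac2{11}$.

If $p_j>2^{-a}$, choose $s\le a-1$ with $2^{-s-1}<p_j\le2^{-s}$. Then
$D_s(p_j)=p_j$ and $D_{s+2}(p_j)\le2^{-s-2}<p_j/2$. So
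$\mu_{js}+\mu_{j,s+1}>\frac12$, and one of these two levels is a home.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algorithm}]
We use two standard facts~\cite[Chapter~6]{GLS}. First, a rational point of an
explicitly given polytope can be written as a convex combination of vertices in
polynomial time. Second, if an infeasible system of linear inequalities, each of
polynomial size, has a polynomial-time separation algorithm, then an infeasible
subsystem of polynomial size can be found in polynomial time.

Given a rational functional $f$, find the vector $v$ of Step~5 by linear
programming. By the first fact, all outcomes of Steps 1--3 can be listed in
polynomial time. The best of them is a code $l$ with $f(l)\ge f(\mu)$. This is a
separation algorithm for the following system in the unknown $f$:
\[
f(\mu)-f(l)\ge1\quad\text{for all complete codes $l$ with lengths at most $b$.}
\]
It always finds a violated inequality, so the system is infeasible. By the second
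fact we obtain polynomially many codes whose inequalities are already infeasible.
By Farkas' lemma, $\mu$ is a convex combination of these codes, and the
coefficients can be found by linear programming.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The first $n-1$ partial sums of $q$ are distributed as the sorted values of $n-1$
independent uniform points in $[0,1]$. Rounding lowers each by less than
$2^{-b}$, which gives the first claim. The rounded points are distinct and
nonzero except with probability at most $n^22^{-b}\le1/n$. Given this, they form
a uniformly random $(n-1)$-subset of $2^{-b}\{1,\dots,2^b-1\}$. Such subsets
correspond bijectively to $b$-bit sources.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
By Lemma~\ref{lem:round}, we may couple $p$ with a flat Dirichlet source $q$ so
that $|p_i-q_i|\le n^{-3}$ for all $i$, except with probability $1/n$. Since
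$P(q_i>y)=(1-y)^{n-1}$, a union bound gives $q_{\min}\ge\delta/(2n^2)$ except
with probability $\delta/2$, and $q_{\max}\le n^{-1/2}/2$ except with probability
$o(1)$. So (a) fails with probability at most $\delta/2+o(1)$.

Let $\sigma_j=p_{2j-1}+p_{2j}$ for $j\le n/2$, and call $j$ \emph{good} if
$1\le n\sigma_j\le2$. The vector $q$ can be obtained by normalizing $n$
independent unit exponential variables. A sum of two of them lies in $[1,2]$ with
probability $2e^{-1}-3e^{-2}>0.3$. By the law of large numbers, at least $n/8$
indices are good with probability $1-o(1)$.

Condition on all the sums $\sigma_j$, and assume that at least $n/8$ indices are
good. The $p_{2j-1}$ are now independent and uniform on $2^{-b}\Z\cap(0,\sigma_j)$.
For good $j$, each multiple of $2^{-b}$ in $(0,1/n)$ has probability at least
$n2^{-b-1}$.

The interval $(2^{-s-1},2^{-s})$ lies in $(0,1/n)$ and consists of whole periods
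of $D_k$. One period contains $2^{b-k+1}$ multiples of $2^{-b}$. Of these,
$2\lfloor2^{b-k-2}\rfloor+1\ge2^{b-k-1}$ satisfy $D_k\ge\frac34\cdot2^{-k}$. So
at least $2^{b-s-3}$ points of the interval qualify for $Q_{sk}$. Similarly, at
least $2^{b-a-3}$ points of $(0,1/n)$ qualify as the probability of a mover.

Hence the expected numbers of odd-indexed symbols in $Q_{sk}$ and of odd-indexed
movers, counted over the good indices, are at least $n^22^{-s-7}$ and
$n^22^{-a-7}$. Both exceed $n2^{-r-9}$. By the Chernoff bound, each count is at
least half its mean except with probability $\exp(-n2^{-r-12})$. There are at
most $rn+1$ counts, so (b) and (c) hold with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prescribe}]
The bounds on $t(A)$ hold because the sum alternates and each term is at most
half the previous one in size. Let $A'=A\cap[k,\infty)$. Then $t(A)$ equals a
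multiple of $2^{1-k}$ plus or minus $t(A')$, and $0\le t(A')\le2^{-k}$. So
$D_k(t(A))=t(A')$. If $k\in A$, then $t(A')\ge2^{-k-1}$. If $k\notin A$, then
$t(A')\le2^{-k-1}$, with equality exactly when $A'=\{k+1\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
Let $\omega(y)$ be the number of ones in the finite binary expansion of a
nonnegative dyadic rational $y$. Then $\omega(y+y')\le\omega(y)+\omega(y')$.

Suppose a tight code has maximum length $\ell\ge b-2$. Delete one codeword of
length $\ell$, and let $Y$ be the Kraft sum of the remaining codewords that are
longer than $a+2$. Since the code is complete, $Y\equiv-2^{-\ell}$ modulo
$2^{-a-2}$. So $Y$ has ones in positions $a+3,\dots,\ell$, and
\[
\omega(Y)\ge\ell-a-2\ge22\nu+\alpha-S-5 .
\]

We now bound $\omega(Y)$ from above by splitting $Y$ into parts, using
Lemma~\ref{lem:prescribe}. Movers and fillers of probability $2^{-a}$ do not
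contribute to $Y$. The tokens and the spare symbol contribute at most $20\nu+1$
ones. The graph symbols at levels $b_0-1$ and $b_0$ have Kraft sum $2^{-b_0}$
times an integer that is at most $14\nu$, so they contribute at most
$\log_2(14\nu)+1$ ones.

Every other graph symbol that contributes to $Y$ is at some level $k_v$. Let
$n_v\le7$ be the number at level $k_v$. Then $\omega(n_v)\le2$ unless $n_v=7$, in
which case $\omega(n_v)=3$. Adjacent vertices share a symbol, so the vertices
with $n_v=7$ form an independent set. These symbols therefore contribute at most
$2\nu+\alpha-m$ ones.

Comparing the two bounds gives $m\le S+7+\log_2(14m^2)$, which is false for large
$m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
Let $p_j=t(A)\le2^{-a}$ and $f_k=2^kD_k(p_j)$. By Lemma~\ref{lem:basic}(a), the
first claim follows if $f_k\ge\frac58$ for all $k\in A$. For a graph symbol,
consecutive elements of $A$ differ by at least $3$, so $f_k\ge\frac78$. For a
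token, $f_b=1$, $f_{b-1}=\frac12$, and $f_k=1-f_{k+1}/2$ for $a\le k\le b-2$. By
induction, $f_k\in[\frac58,\frac34]$ for these $k$. This proves the first claim,
and it shows that $a$ is a home for all graph symbols and tokens.

Next, no symbol has mass at level $b-1$ under $\mu$. For tokens this holds
because $f_{b-1}=\frac12$. All other probabilities are multiples of $2^{2-b}$.
For the spare symbol this is because the number of tokens is divisible by $4$.

Choose $h$ with $\nu/240<2^{h-a}\le\nu/120$. Let $P(\kappa=k)=2^{h-k}$ for
$h<k\le b$ with $k\ne b-1$, and put the remaining probability on $\kappa=h$. Then
\eqref{eq:tail} holds. Fix an independent set $U$ of $H$ of size $\alpha$. The
ladder is defined as follows.

If $\kappa\le a+10\nu$, use one token for each level $a+1,\dots,\kappa$.

If $\kappa>a+10\nu$, use graph symbols as well. For each $v\in U$, use all seven
graph symbols belonging to $v$, with rung $k_v$. Their subset sums produce any
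binary digits in the three positions $k_v-2,k_v-1,k_v$. For each $v\notin U$, use
three private symbols with rung $k_v$, which produce any digits in positions
$k_v-1,k_v$. No symbol is used twice, since $U$ is independent. This covers
$2\nu+\alpha$ positions. Cover each remaining position in $a+1,\dots,\kappa$ by
one token, except that for $\kappa=b$ the positions $b-1,b$ are covered by three
tokens with rung $b$.

In both cases $\Lambda$ is a ladder of depth $\kappa$, and it uses at most
$(b-a)-(2\nu+\alpha)+1=20\nu-S$ tokens. Assign the tokens to their roles
uniformly at random.

For (i), a given token has rung $k$ with probability at most
\[
\frac{3P(\kappa\ge k)}{20\nu}\le\frac{6\cdot2^{h-k}}{20\nu}\le\frac{2^{a-k}}{400},
\]
and only if $k\in A$. A graph symbol is in $\Lambda$ with probability at most
$2^{h-a-10\nu}\le\nu2^{-10\nu}$, whereas its mass at its rung is at least
$2^{-3\nu-4}$. So (i) holds.

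For (ii), let $W=2^hS/(20\nu)$. Then $W\ge2^aS/4800\ge20/\pmin$. Given $\kappa$,
each token avoids $\Lambda$ with probability at least $S/(20\nu)$. A graph symbol
has $\mu_{jk}>0$ only for $k\le b_0\le a+10\nu$, and it avoids $\Lambda$ when
$\kappa$ is such a level. No other symbol is ever in $\Lambda$. As no symbol has
mass at level $b-1$, (ii) follows.

For (iii), let $N=\lfloor2^{a-1}/120\rfloor$. Then
\[
\frac nW+\pmax+p(\Lambda)\le\frac{9600}S+(2+27\nu)2^{-a}
<\frac1{8000}\le\frac{N2^{-a}}{32}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Battle}
A. Ahmadinejad, S. Dehghani, M. Hajiaghayi, B. Lucier, H. Mahini, and
S. Seddighin, ``From duels to battlefields: Computing equilibria of Blotto and
other games'', \textit{AAAI}, 2016. arXiv:1603.00119.

\bibitem{BC}
R. Bell and T. M. Cover, ``Competitive optimality of logarithmic investment'',
\textit{Mathematics of Operations Research}, vol. 5, pp. 161--166, 1980.

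\bibitem{BG}
M. Bichler and A. Ghosh, ``Efficient equilibrium computation in Colonel Blotto
games'', arXiv:2611.05221, 2026.

\bibitem{CV}
R. Carr and S. Vempala, ``Randomized metarounding'',
\textit{Random Structures \& Algorithms}, vol. 20, pp. 343--352, 2002.

\bibitem{CZ}
S. Congero and K. Zeger, ``Competitive advantage of Huffman and Shannon-Fano
codes'', arXiv:2311.07009, 2023.

\bibitem{Cover}
T. M. Cover, ``On the competitive optimality of Huffman codes'',
\textit{IEEE Transactions on Information Theory}, vol. 37, pp. 172--174, 1991.

\bibitem{CT}
T. M. Cover and J. A. Thomas, \textit{Elements of Information Theory},
2nd edition, Wiley, 2006.

\bibitem{PoC}
S. Dehghani, M. Hajiaghayi, H. Mahini, and S. Seddighin, ``Price of competition
and dueling games'', \textit{ICALP}, 2016. arXiv:1605.04004.

\bibitem{Feder}
M. Feder, ``A note on the competitive optimality of Huffman codes'',
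\textit{IEEE Transactions on Information Theory}, vol. 38, pp. 436--439, 1992.

\bibitem{FJ}
H. Fujiwara and T. Jacobs, ``On the Huffman and alphabetic tree problem with
general cost functions'', \textit{Algorithmica}, vol. 69, pp. 582--604, 2014.

\bibitem{GJS}
M. R. Garey, D. S. Johnson, and L. Stockmeyer, ``Some simplified NP-complete
graph problems'', \textit{Theoretical Computer Science}, vol. 1, pp. 237--267,
1976.

\bibitem{GW}
O. Gross and R. Wagner, ``A continuous Colonel Blotto game'',
RAND Research Memorandum RM-408, 1950.

\bibitem{GLS}
M. Gr\"otschel, L. Lov\'asz, and A. Schrijver,
\textit{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{Hart}
S. Hart, ``Discrete Colonel Blotto and General Lotto games'',
\textit{International Journal of Game Theory}, vol. 36, pp. 441--460, 2008.

\bibitem{Duel}
N. Immorlica, A. T. Kalai, B. Lucier, A. Moitra, A. Postlewaite, and
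M. Tennenholtz, ``Dueling algorithms'', \textit{STOC}, 2011. arXiv:1101.2883.

\bibitem{Lagarias}
J. C. Lagarias, ``The Takagi function and its properties'',
\textit{RIMS K\^oky\^uroku Bessatsu}, vol. B34, pp. 153--189, 2012.

\bibitem{PRL}
V. Perchet, P. Rigollet, and T. Le Gouic, ``An algorithmic solution to the Blotto
game using multi-marginal couplings'', arXiv:2202.07318, 2022.

\bibitem{RRS}
V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, ``A Dirac-type theorem for
3-uniform hypergraphs'', \textit{Combinatorics, Probability and Computing},
vol. 15, pp. 229--251, 2006.

\bibitem{WW}
B. Wang and R. Wang, ``Joint mixability'',
\textit{Mathematics of Operations Research}, vol. 41, pp. 808--826, 2016.

\bibitem{YI}
H. Yamamoto and T. Itoh, ``Competitive optimality of source codes'',
\textit{IEEE Transactions on Information Theory}, vol. 41, pp. 2015--2019, 1995.

\end{thebibliography}
\end{document}
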